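\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\dist}{dist}
\newcommand{\RKHS}{\mathcal H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf x}
\newcommand{\bv}{\mathbf v}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{On the algebra property of harmonic Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A harmonic Hilbert space on a compact abelian group is determined by a summable function on the dual group. Subconvolutivity of this function is known to be sufficient, but not necessary, for the space to be closed under pointwise multiplication. In this paper, we give necessary and sufficient conditions for such a space to be a symmetric Banach $^*$-algebra, with an entropy inequality in place of subconvolutivity. We then prove that no criterion of the classical kind exists. There are two weights on the integers, only one of which defines an algebra, that satisfy exactly the same finiteness conditions built from sums, suprema, products, and powers. This holds for weighted $L^p$ convolution algebras for every $1<p<\infty$, and fails at both endpoints. Finally, we construct a Markov semigroup on the circle whose harmonic Hilbert spaces are all algebras although none of the defining functions is subconvolutive.
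\end{abstract}

\maketitle

\section{Introduction}

Harmonic Hilbert spaces go back to Delvos \cite{Delvos} on the real line and to Feichtinger, Pandey, and Werther \cite{FPW} on locally compact abelian groups. On a compact abelian group $G$, the space $\RKHS_\lambda$ attached to a positive function $\lambda\in L^1(\hat G)$ consists of the functions with $\sum_\gamma|\hat f(\gamma)|^2/\lambda(\gamma)<\infty$. Das and Giannakis \cite[Theorem~4]{DG} showed that $\RKHS_\lambda$ is a Banach $^*$-algebra under pointwise operations if $\lambda$ is strictly positive, even, and \emph{subconvolutive},
\begin{equation}\label{eqSub}
\sup_{\gamma\in\hat G}\ \sum_{\alpha\in\hat G}\frac{\lambda(\alpha)\lambda(\gamma-\alpha)}{\lambda(\gamma)}<\infty .
\end{equation}
Morneau-Gu\'erin and Ransford \cite{MR26} recently proved that \eqref{eqSub} is not necessary for the algebra property, even on the circle. This raises the question of which condition should take its place.

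In this paper, we first give an exact condition (Theorem~\ref{thmMain}). Write $D$ for entropy relative to $\lambda$ and $I$ for mutual information. Then $\RKHS_\lambda$ is an algebra iff there is a constant $c$ such that
\begin{equation}\label{eqEnt}
D(X+Y)\le D(X)+D(Y)+2I(X;Y)+c
\end{equation}
for all pairs of random elements $X,Y$ of $\hat G$ taking finitely many values. Subconvolutivity is the same inequality with the coefficient $2$ lowered to $1$.

One would prefer an explicit formula in $\lambda$, like \eqref{eqSub}. Our principal result, Theorem~\ref{thmNo}, is that there is none. We construct even, polynomially decaying functions $\lambda_0,\lambda_1$ on $\Z$ such that $\RKHS_{\lambda_1}$ is an algebra and $\RKHS_{\lambda_0}$ is not. Yet every expression assembled in finitely many steps from sums, suprema, infima, products, and powers of values of $\lambda$ at linear forms is finite for both or infinite for both. The same is true of weighted $L^p$ convolution algebras for each $1<p<\infty$.

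Lastly, Theorem~\ref{thmMarkov} shows that \eqref{eqSub} is not necessary even for the one-parameter families arising from Markov semigroups. This disproves the ``only if'' part of \cite[Theorem~11]{DG}.

\subsection{Related work}

Let $q$ be the exponent conjugate to $p$. The sufficiency of $w^{-q}*w^{-q}\le Cw^{-q}$ for $L^p_w$ to be a convolution algebra originates with Wermer \cite{Wermer}; see Kuznetsova \cite{Kuz} for general groups. At the endpoints there are exact criteria of this kind: submultiplicativity of $w$ for $p=1$, and subconvolutivity of $w^{-1}$ for $p=\infty$ \cite{Fei}. The necessity of Wermer's condition on discrete abelian groups was investigated in \cite{MR20}, and refuted on $\Z$ for all $1<p<\infty$ in \cite{MR26}. The latter paper, which also reviews earlier counterexamples on other groups and on the half-line, is the closest to ours. It excludes one condition, whereas Theorem~\ref{thmNo} excludes a whole class at once. Both constructions modify a polynomial weight by exponential bumps at widely separated scales.

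Giannakis and Montgomery \cite{GM} showed that \eqref{eqSub} characterizes a stronger property, boundedness of multiplication on the Hilbert tensor product $\RKHS_\lambda\otimes\RKHS_\lambda$. The role of the Gelfand--Raikov--Shilov condition in identifying the spectrum of $\RKHS_\lambda$ with $G$ was recognized in \cite{DGM}.

Several of our tools come from other fields. The proof of \eqref{eqEnt} is short, and is an instance of the duality between Brascamp--Lieb and entropy inequalities of Carlen and Cordero-Erausquin \cite{CC}. Theorem~\ref{thmNo} uses a linear system that is locally but not globally solvable, an idea of Cai, F\"urer, and Immerman \cite{CFI}, and a back-and-forth argument modeled on Hella's bijective games \cite{Hella}. The use of the Motzkin--Straus theorem \cite{MS} to encode cliques in the norm of a cubic form is due to Nesterov \cite{Nes}.

\subsection{Plan of the paper}

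Section~\ref{secPrelim} fixes notation, and Section~\ref{secForms} collects facts on positive trilinear forms. The entropy criterion is proved in Section~\ref{secEnt}, and the nonexistence of explicit criteria in Section~\ref{secNo}. Section~\ref{secMarkov} treats Markov semigroups. Appendix~\ref{secApp} proves the auxiliary Lemma~\ref{lemN}.

\section{Notation and preliminaries}\label{secPrelim}

\subsection{Function spaces}

Let $G$ be a compact abelian group. Its dual $\hat G$ is written additively and carries counting measure. For $0\le\lambda\in L^1(\hat G)$, the space $\RKHS_\lambda$ consists of the $f\in C(G)$ such that $\hat f$ vanishes wherever $\lambda$ does and
\[
\|f\|_{\RKHS_\lambda}^2=\sum_{\lambda(\gamma)>0}|\hat f(\gamma)|^2/\lambda(\gamma)<\infty .
\]
As in \cite{DG}, we call $\RKHS_\lambda$ a \emph{reproducing kernel Hilbert algebra} (RKHA) if $\|fg\|\le C\|f\|\|g\|$ and $\|\bar f\|=\|f\|$ for all $f,g\in\RKHS_\lambda$. A unital RKHA is \emph{symmetric} if every element $\bar ff$ has spectrum in $[0,\infty)$.

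Throughout, $1<p<\infty$ and $q=p/(p-1)$. For strictly positive $\lambda\in L^1(\hat G)$, let $\mathcal A^p_\lambda$ be the Banach space of functions on $G$ with finite norm $\|\lambda^{-1/q}\hat f\|_p$. By H\"older's inequality their Fourier series converge absolutely. Thus $\mathcal A^2_\lambda=\RKHS_\lambda$, and $\mathcal A_\lambda^p$ is closed under multiplication iff $L^p_w(\hat G)$, with $w=\lambda^{-1/q}$, is closed under convolution.

\subsection{Entropy}

All random variables take finitely many values. For random elements $X,Y$ of $\hat G$ with laws $\nu_X,\nu_Y$ and joint law $\pi$, and for strictly positive $\lambda$, we set
\[
D(X)=\E\log\frac{\nu_X(X)}{\lambda(X)},\qquad I(X;Y)=\E\log\frac{\pi(X,Y)}{\nu_X(X)\nu_Y(Y)} .
\]

\section{Results on positive trilinear forms}\label{secForms}

A \emph{kernel} on a countable abelian group $\Gamma$ will mean a function $K:\Gamma\times\Gamma\to[0,\infty)$. Define
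\begin{equation}\label{eqN}
N(K)=\sup\Big(\sum_{\alpha,\beta}K(\alpha,\beta)^{1/q}f_1(\alpha)f_2(\beta)f_3(\alpha+\beta)\Big)^q,
\end{equation}
where the supremum is over finitely supported $f_i\ge0$ with $\|f_1\|_p,\|f_2\|_p,\|f_3\|_q\le1$. The kernel of interest is $K_\lambda(\alpha,\beta)=\lambda(\alpha)\lambda(\beta)/\lambda(\alpha+\beta)$. The following facts are standard; compare \cite{Tao} for $p=2$.

\begin{lemma}\label{lemN}\
\begin{enumerate}[(i)]
\item $N$ is monotone and positively homogeneous, and $N^{1/q}$ is subadditive.
\item $N(K)\le\sup_\gamma\sum_\alpha K(\alpha,\gamma-\alpha)$. If $p=2$, then also $N(K)\le\sup_\beta\sum_\alpha K(\alpha,\beta)$.
\item $N(K\otimes K')=N(K)N(K')$ when both factors are finite.
\item Let $K=\sum_jK_j$, where $K_j$ is supported on $\{\alpha\in E_j,\ \alpha+\beta\in E'_j\}$. If the $E_j$ are pairwise disjoint, and so are the $E_j'$, then $N(K)=\sup_jN(K_j)$.
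\item $\mathcal A^p_\lambda$ is closed under multiplication iff $N(K_\lambda)<\infty$. The norm of the multiplication map is then $N(K_\lambda)^{1/q}$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{secApp}. We also need the following theorem, which we quote.

\begin{lemma}[Motzkin--Straus \cite{MS}]\label{lemMS}
Suppose that every clique of a finite graph has at most $\omega$ vertices. If $P\ge0$ is a function on the vertices with $\sum P\le1$, then $2\sum P(\xi)P(\xi')\le1-1/\omega$, the sum being over the edges $\{\xi,\xi'\}$.
\end{lemma}

\section{Reproducing kernel Hilbert algebras from an entropy inequality}\label{secEnt}

\begin{theorem}\label{thmMain}
Let $0\le\lambda\in L^1(\hat G)$. Then $\RKHS_\lambda$ is a unital, symmetric RKHA that is dense in $C(G)$ if and only if:
\begin{enumerate}[(i)]
\item $\lambda(\gamma)>0$ for all $\gamma$;
\item inequality \eqref{eqEnt} holds for some $c\in\mathbb R$ and all $X,Y$;
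\item $\lambda(-\gamma)=\lambda(\gamma)$ for all $\gamma$;
\item $\lim_{n\to\infty}\lambda(n\gamma)^{1/n}=1$ for all $\gamma$.
\end{enumerate}
In that case the characters of $\RKHS_\lambda$ are the point evaluations. The norm of the multiplication map is $e^{c/2}$, where $c$ is the least constant in \eqref{eqEnt}.
\end{theorem}

The proof is given in Section~\ref{secProofMain}.

\begin{remark}
The Gelfand--Raikov--Shilov condition (iv) is absent from the statement of \cite[Theorem~4]{DG}, but is needed there for symmetry; compare \cite{DGM}. Indeed, $e^{-|n|}(1+|n|)^{-2}$ is subconvolutive on $\Z$ and violates (iv).
\end{remark}

The relation between \eqref{eqSub} and \eqref{eqEnt} is explained by the next result. Together with Lemma~\ref{lemN}(v), it characterizes the algebras among the spaces $\mathcal A^p_\lambda$ for every $p$.

\begin{proposition}\label{propEnt}
Let $\lambda>0$, and put $\Delta_s=D(X+Y)-D(X)-D(Y)-sI(X;Y)$. Then
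\[
\sup_{X,Y}\Delta_q=\log N(K_\lambda),\qquad \sup_{X,Y}\Delta_1=\log\sup_\gamma\frac{(\lambda*\lambda)(\gamma)}{\lambda(\gamma)} .
\]
\end{proposition}

\begin{proof}
With $Z=X+Y$, the definitions give
\begin{equation}\label{eqDelta}
\Delta_s=\E\log\frac{K_\lambda(X,Y)\,\nu_X(X)^{s-1}\nu_Y(Y)^{s-1}\nu_Z(Z)}{\pi(X,Y)^s}.
\end{equation}
Let $t(\alpha,\beta)$ denote the summand in \eqref{eqN} for $K=K_\lambda$. Given $(X,Y)$, take $f_1=\nu_X^{1/p}$, $f_2=\nu_Y^{1/p}$, and $f_3=\nu_Z^{1/q}$. Since $q/p=q-1$, Jensen's inequality yields
\[
\Delta_q=q\,\E\log(t/\pi)\le q\log\sum t\le\log N(K_\lambda).
\]
Conversely, given $f_1,f_2,f_3$ with $\sum t>0$, let $(X,Y)$ have law $\pi=t/\sum t$. Jensen's inequality gives $\E\log f_1(X)^p\le\E\log\nu_X(X)$, and likewise for $f_2^p$ and $f_3^q$. Hence $q\log\sum t=q\,\E\log(t/\pi)\le\Delta_q$.

For $s=1$, Jensen's inequality in \eqref{eqDelta} gives $e^{\Delta_1}\le\sum_\gamma\nu_Z(\gamma)\sum_\alpha K_\lambda(\alpha,\gamma-\alpha)$. For the reverse bound, take $\pi$ proportional to $K_\lambda$ on a large finite subset of $\{\alpha+\beta=\gamma\}$.
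\end{proof}

\subsection{Proof of Theorem~\ref{thmMain}}\label{secProofMain}

If $\lambda(\gamma)=0$, then $\hat f(\gamma)=0$ on $\RKHS_\lambda$, so $\RKHS_\lambda$ is not dense in $C(G)$. If (i) holds, then $\RKHS_\lambda$ contains the trigonometric polynomials, so it contains $1$ and is dense. Assume (i) from now on. Conjugation is isometric iff (iii) holds. By Proposition~\ref{propEnt} and Lemma~\ref{lemN}(v), multiplication is bounded iff (ii) holds, and it has the stated norm.

It remains to show that, under (i)--(iii), symmetry is equivalent to (iv). The spectral radius of $\gamma\in\RKHS_\lambda$ is $\lim_n\lambda(n\gamma)^{-1/(2n)}$. Let $\varphi$ be a character of $\RKHS_\lambda$, so that $\varphi(\gamma)\varphi(\bar\gamma)=1$.

If (iv) holds, both factors have modulus at most $1$, and therefore $|\varphi(\gamma)|=1$. By Pontryagin duality and the density of trigonometric polynomials in $\RKHS_\lambda$, $\varphi$ is a point evaluation. The spectrum of $\bar ff$ is then its range, which lies in $[0,\infty)$.

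Conversely, if $\RKHS_\lambda$ is symmetric, then $\varphi(f)^2\ge0$ for real $f$. Thus $\varphi(\bar\gamma)=\overline{\varphi(\gamma)}$ and $|\varphi(\gamma)|=1$. Every $\gamma$ therefore has spectral radius $1$, which is (iv). \qed

\section{Nonexistence of elementary criteria}\label{secNo}

In this section $G=\mathbb T$ and $\hat G=\Z$. A \emph{form} is a homogeneous linear form with integer coefficients, and its \emph{height} is the largest modulus of a coefficient. Call $F:[0,\infty]^m\to[0,\infty]$ \emph{moderate} if, for some $C$, we have $F(s)\le CF(t)$ whenever $t_i/2\le s_i\le2t_i$ for all $i$. Examples are constants, sums, products, quotients, real powers, maxima, minima, $\log(1+t)$, and the indicators of $t=0$, $t>0$, and $t<\infty$. Any conventions for indeterminate values may be used.

An \emph{elementary expression} in $k$ variables assigns to each $\lambda:\Z\to(0,\infty)$ a function $\Phi(\lambda;\cdot):\Z^k\to[0,\infty]$, and is obtained by finitely many applications of the following rules.
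\begin{enumerate}[label=(E\arabic*)]
\item For a form $L$, both $\lambda(L(\bx))$ and $\max\{L(\bx),0\}$ are elementary.
\item A moderate function of elementary expressions is elementary.
\item The sum, supremum, and infimum of an elementary expression, as its last variable ranges over $\Z$, are elementary.
\end{enumerate}
An \emph{elementary condition} is a statement $\Phi(\lambda)<\infty$, where $\Phi$ has no free variables.

The rules allow factors such as $(1+|x|)^s$, and ranges of summation cut out by inequalities between forms. Subconvolutivity, submultiplicativity, and subadditivity (up to constants) of any power of $\lambda$ are elementary conditions. So are conditions of Hardy or Muckenhoupt type, and the finiteness of any mixed norm of $K_\lambda$.

\begin{theorem}\label{thmNo}
Let $1<p<\infty$. There are even functions $\lambda_0,\lambda_1$ on $\Z$, both lying between $(1+|x|)^{-6}$ and $(1+|x|)^{-2}$, such that:
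\begin{enumerate}[(i)]
\item $\mathcal A^p_{\lambda_1}$ is a Banach algebra under pointwise multiplication.
\item $\mathcal A^p_{\lambda_0}$ is not closed under pointwise multiplication.
\item $\lambda_0$ and $\lambda_1$ satisfy exactly the same elementary conditions.
\end{enumerate}
\end{theorem}

The proof occupies Sections~\ref{secModel}--\ref{secProofNo}. The following consequence is immediate.

\begin{corollary}
For $1<p<\infty$, no logical combination of elementary conditions, finite or infinite, characterizes the weights $w$ for which $L^p_w(\Z)$ is a convolution algebra. For $p=2$, the function $\lambda_1$ satisfies the conditions of Theorem~\ref{thmMain}, but violates every elementary condition that is sufficient for the algebra property.
\end{corollary}

\begin{remark}
The range of $p$ is optimal, since the criteria for $p=1$ and $p=\infty$ are elementary. The theorem passes to every torus $\mathbb T^n$: multiply both functions by $\prod_{i=2}^n(1+|x_i|)^{-2}$ and use Lemma~\ref{lemN}. We do not treat other groups. Conditions that quantify over auxiliary sets, functions, or measures, as \eqref{eqEnt} does, are outside its scope.
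\end{remark}

\subsection{A linear model}\label{secModel}

We first construct a family of affine subspaces that cannot be told from its linear counterpart using few vectors, but has a much smaller trilinear norm.

\begin{lemma}\label{lemModel}
For every integer $j\ge1$ there are spaces $U=\Q^d$ and $V=\Q^{d'}$, sets $\Sigma_i\subset\{0,1,2\}^{d-1}\times\{i\}$ for $i=1,2$, and, for each $u\in\Sigma_1\cup\Sigma_2$, a subspace $V_u\subset V$ and a vector $b_u\in V$, with the following properties. For $\eps\in\{0,1\}$, put
\[
P_i^\eps=\{(u,v):u\in\Sigma_i,\ v\in\eps b_u+V_u\}.
\]
\begin{enumerate}[(i)]
\item Let $J$ be the indicator kernel of $\{\xi,\xi'\in P^1_1,\ \xi+\xi'\in P^1_2\}$ on $U\times V$. Let $J_*$ be that of $\{u,u'\in\Sigma_1,\ u+u'\in\Sigma_2\}$ on $U$. Then $0<N(J)<\infty$ and $N(J_*)\ge jN(J)$.
\item There is a rule assigning to each sequence $u_1,\dots,u_k\in U$ with $k\le j$ a linear map $\phi$ from its span to $V$. This map extends the maps assigned to initial segments of the sequence, and $\phi(u)\in b_u+V_u$ for every $u\in\Sigma_1\cup\Sigma_2$ in its domain.
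\end{enumerate}
\end{lemma}

\begin{proof}
We first obtain (ii) and the weaker inequality $N(J_*)>N(J)$, ignoring the requirement on the last coordinate.

There is $\theta\in(0,1)$, depending only on $p$, such that
\begin{equation}\label{eqConvex}
(s+t)^p\le2^{p-1}\big[(1-\theta)(s^p+t^p)+2\theta(st)^{p/2}\big],\qquad s,t\ge0 .
\end{equation}
Indeed, on the segment $s+t=2$ the ratio of $s^p+t^p-2$ to $(s^{p/2}-t^{p/2})^2$ is positive and continuous for $s\ne t$, and tends to $(p-1)/p$ at $s=t$.

Let $m=(4j)^2$, and fix an integer $n>(2m+1)/\theta$. For the unordered pairs $\{i,l\}$ of distinct indices in $\{1,\dots,n\}$, choose linear functionals $\ell_{il}$ on $\Q^m$, any $m$ of which are independent. The rows of a Vandermonde matrix will do. Then choose $c_{il}\in\Q$ so that, for every set $I$ of $2m+2$ indices, the system
\begin{equation}\label{eqSystem}
\ell_{il}(y_i+y_l)=c_{il},\qquad\{i,l\}\subset I,
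\end{equation}
has no solution with $y_i\in\Q^m$. This is possible because there are $(m+1)(2m+1)$ equations and only $2m(m+1)$ unknowns, so each $I$ excludes only a proper subspace of the vectors $(c_{il})$.

Take $U=\Q^n$, $V=\Q^m\times\Q^m$, $\Sigma_1=\{e_i\}$, and $\Sigma_2=\{e_i+e_l:i\ne l\}$. Define
\[
b_u+V_u=\begin{cases}\{(y,iy):y\in\Q^m\},&u=e_i,\\ \{(y,y'):\ell_{il}(y)=c_{il}\},&u=e_i+e_l.\end{cases}
\]

The kernel $J$ is the adjacency matrix of a loopless graph on $P_1^1$ with at least one edge. By the choice of the $c_{il}$, its cliques have at most $2m+1$ vertices. An edge $\{\xi,\xi'\}$ is determined by its sum $(e_i+e_l,\,y+y',\,iy+ly')$. Optimizing over $f_3$ in \eqref{eqN} therefore gives
\[
N(J)^{p/q}=\sup_{f_1,f_2}\sum_{\text{edges }\{\xi,\xi'\}}\big(f_1(\xi)f_2(\xi')+f_1(\xi')f_2(\xi)\big)^p\le2^{p-1}\Big(1-\frac{\theta}{2m+1}\Big).
\]
Here we used \eqref{eqConvex}, and Lemma~\ref{lemMS} with $P=(f_1f_2)^{p/2}$. The same identity holds for $J_*$, whose graph is complete on $n$ vertices. Taking $f_1=f_2=n^{-1/p}$ gives $N(J_*)^{p/q}\ge2^{p-1}(1-1/n)$. Hence $N(J_*)>N(J)>0$.

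For (ii), call a linear map $\psi$ from a subspace $U_0\subset U$ to $\Q^m$ \emph{admissible} if $\ell_{il}(\psi(e_i+e_l))=c_{il}$ whenever $e_i+e_l\in U_0\cap\Sigma_2$. We claim that it extends admissibly to $U_1=U_0\oplus\Q u$ if $\dim U_1\le2j$. A maximal independent subset of $U_1\cap\Sigma_2$ involves at most $4j$ indices, so $|U_1\cap\Sigma_2|\le m$. Each $e_i+e_l\in(U_1\setminus U_0)\cap\Sigma_2$ prescribes the value of $\ell_{il}(\psi(u))$. These functionals are independent, so a suitable $\psi(u)$ exists. Fix one such extension in every case.

Let $\Theta$ be the linear map with $\Theta e_i=ie_i$. Starting from the zero subspace, extend $\psi$ successively to $u_1,\Theta u_1,\dots,u_k,\Theta u_k$. Then $\phi(u)=(\psi(u),\psi(\Theta u))$ satisfies (ii).

Finally, take the $t$-fold Cartesian power of all the data, and append to the elements of $\Sigma_i^t$ a last coordinate equal to $i$. Applying the rule in each factor preserves (ii). By Lemma~\ref{lemN}(iii), the ratio $N(J_*)/N(J)$ is raised to the power $t$, so (i) holds for large $t$.
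\end{proof}

\subsection{Construction of the weights}

The construction has one stage for each $j\ge1$, based on Lemma~\ref{lemModel}. We omit the index $j$ when it is fixed, and $\|\cdot\|$ denotes the maximum norm.

A \emph{play} of length $k\le j$ at stage $j$ is a sequence $(L_i,u_i)_{i\le k}$ as follows. Each $L_i$ is a form in $x_1,\dots,x_i$ of height at most $j$ in which $x_i$ has nonzero coefficient, and each $u_i\in\Z^d$ has $\|u_i\|\le j$. A play determines a map $\phi$ by Lemma~\ref{lemModel}(ii). It also determines a tuple $\bv\in V^k$ through the triangular system
\begin{equation}\label{eqPlay}
L_i(\bv)=\phi(u_i),\qquad i\le k .
\end{equation}
There are finitely many plays. Multiplying all $b_u$ and all $\phi$ by a common positive integer does not change $N(J)$, so we may assume that every such $\bv$ has integer entries. Choose $B\ge1$ such that $\|L(\bv)\|\le B$ for every play and every form $L$ of height at most $j$.

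For a large integer $\rho$, put
\[
M=\lceil(\log\rho)^3\rceil,\quad T=\rho M^{d'+1/2},\quad S=\rho M^{d'+d},\quad a=\frac13\log\frac{S^4}{\rho N(J)} .
\]
Define a homomorphism $\kappa:\Z^d\times\Z^{d'}\to\Z$ by
\[
\kappa(u,v)=\rho\sum_{i=1}^{d'}v^{(i)}M^i+\rho\sum_{i=1}^du^{(i)}M^{d'+i},
\]
where superscripts denote coordinates. Let $Q$ be the box of integer points $(u,v,r)$ with $\|u\|\le4$, $\|v\|\le2aB$, and $|r|\le2a\rho$.

As $\rho\to\infty$ we have $a\sim\log\rho$, and so $aB=o(M^{1/2})$. Also, a sum $\sum c_iM^i$ with integers $|c_i|<M$ vanishes only if every $c_i$ does. We can therefore choose $\rho=\rho_j$ recursively, so large that $a>2$ and:
\begin{enumerate}[(a)]
\item The map $(u,v,r)\mapsto\kappa(u,v)+r$ is injective on $Q$, and $|\kappa(0,v)|+|r|\le T/4$ on $Q$.
\item If $u\in\Z^d$ and $0<\|u\|\le2j$, then $|\kappa(u,0)|>10jT$ and $|\kappa(u,0)-u^{(d)}S|+jT\le S/10$.
\item $\rho_j\ge10jS_{j-1}$, where $S_0=1$, and $a_1+\dots+a_j\le1.1\log\rho_j$.
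\end{enumerate}
In particular,
\begin{equation}\label{eqScales}
\sum_{i<j}T_i\le\rho_j\le T_j/4,\qquad T_j\le S_j/10,\qquad T_{j+1}\ge40jS_j .
\end{equation}

For $\eps\in\{0,1\}$, define an even function $g_j^\eps$ on $\Z$ by
\begin{equation}\label{eqBump}
g^\eps_j\big(\pm(\kappa(u,v)+r)\big)=(-1)^{i-1}\max\Big\{a-\frac{\|v\|}{B}-\frac{|r|}{\rho},\,0\Big\}
\end{equation}
when $(u,v,r)\in Q$ and $(u,v)\in P_i^\eps$, and by $g_j^\eps=0$ elsewhere. By (a) and (b), the arguments in \eqref{eqBump} are distinct and have modulus within $S_j/10$ of $iS_j$. Thus $g_j^\eps$ consists of disjoint tents and is $\rho_j^{-1}$-Lipschitz, and different stages have disjoint supports. Set
\[
\lambda_\eps(x)=(1+|x|)^{-4}\exp\sum_{j\ge1}g_j^\eps(x).
\]
By (c), $|g_j^\eps(x)|\le1.1\log(1+|x|)$. This gives the bounds stated in Theorem~\ref{thmNo}.

\subsection{Proof of Theorem~\ref{thmNo}}\label{secProofNo}

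We take the three claims in turn.

\subsection*{Claim (i)}

Write $g_j=g_j^1$ and $\delta_j=g_j(x)+g_j(y)-g_j(x+y)$. Call $(x,y)$ \emph{$j$-critical} if $g_j(x)>0$, $g_j(y)>0$, and $g_j(x+y)<0$.

Suppose that $(x,y)$ is not critical for any $j$, and by symmetry that $|x|\le|y|$. If $\rho_j>|x|$, then $g_j(x)=0$ and $\delta_j\le|x|/\rho_j$. These bounds sum to at most $2$. If $\rho_j\le|x|$, then $\delta_j\le2a_j$. By (c), these bounds sum to at most $2.2\log(1+|x|)$. Since $1+|x+y|\le2(1+|y|)$, we obtain
\[
K_{\lambda_1}(x,y)\le16e^2\big(1+\min\{|x|,|y|\}\big)^{-1.8}.
\]
By Lemma~\ref{lemN}(ii), the noncritical part of $K_{\lambda_1}$ has finite $N$.

If $(x,y)$ is $j$-critical, then $|x|$ and $|y|$ are within $S/10$ of $S$, and $|x+y|$ is within $S/10$ of $2S$. So $x$ and $y$ have the same sign, say positive. Write $x=\kappa(\xi)+r$ and $y=\kappa(\xi')+r'$ as in \eqref{eqBump}. Since $g_j(x),g_j(y)>0$, the point $(\xi+\xi',r+r')$ lies in $Q$. By (a) it is the point that represents $x+y$ in \eqref{eqBump}, so $J(\xi,\xi')=1$. Hence, with an absolute constant $C$,
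\[
K_{\lambda_1}(x,y)\le CS^{-4}e^{3a}J(\xi,\xi')\,e^{-|r|/\rho}.
\]
The kernel $(r,r')\mapsto e^{-|r|/\rho}$ has $N\le3\rho$ by Lemma~\ref{lemN}(ii). Pulling test functions back to $Q$ does not increase their norms, by (a). By Lemma~\ref{lemN}(iii), the $j$-critical part of either sign therefore has
\[
N\le3CS^{-4}e^{3a}\rho N(J)=3C.
\]
Parts (iv), (i), and (v) of Lemma~\ref{lemN} now prove the claim.

\subsection*{Claim (ii)}

We have $(u,0)\in P_i^0$ for all $u\in\Sigma_i$. Hence, for $u,u'\in\Sigma_1$ and $0\le r,r'<\rho$,
\[
K_{\lambda_0}\big(\kappa(u,0)+r,\ \kappa(u',0)+r'\big)\ge cS^{-4}e^{3a}J_*(u,u'),
\]
with an absolute constant $c>0$. The indicator kernel of $[0,\rho)^2$ has $N\ge\rho/2$, as one sees by testing on normalized indicators of $[0,\rho)$, $[0,\rho)$, and $[0,2\rho)$. By (a) and Lemma~\ref{lemN}(iii),
\[
N(K_{\lambda_0})\ge\tfrac c2S^{-4}e^{3a}\rho N(J_*)\ge cj/2 .
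\]
Since $j$ is arbitrary, Lemma~\ref{lemN}(v) proves the claim.

\subsection*{Claim (iii)}

We match the variables of an expression for $\lambda_0$ with those for $\lambda_1$, one at a time. Fix an integer $j_0$. Only stages $j\ge j_0$ will be used, and all tolerances $h$ below are integers in $[2,j_0]$.

An integer $z$ is \emph{$h$-near} $u\in\Z^{d_j}$ at stage $j$ if $\|u\|\le h$ and $|z-\kappa_j(u,0)|\le hT_j$. By (b), there is at most one such $u$, and its existence implies $|z|\le2jS_j$.

A \emph{position} with $k\le j_0$ variables consists of $\bx^0,\bx^1\in\Z^k$ and a play of length $k$ at each stage $j\ge j_0$, with associated data $\phi_j,\bv_j$. We require that $\bv_j=0$ for large $j$ and that, componentwise,
\begin{equation}\label{eqPos}
\bx^1-\bx^0=\sum_{j\ge j_0}\kappa_j(0,\bv_j).
\end{equation}
The position is \emph{$(h,\eps)$-consistent} if the following holds for every $j\geq j_0$ and every form $L$ of height at most $h$:
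\[
L(\bx^\eps)\text{ is $h$-near $u$ at stage $j$}\quad\Longrightarrow\quad u\in\operatorname{dom}\phi_j\ \text{ and }\ L(\bv_j)=\phi_j(u).
\]
It is \emph{$h$-consistent} if this holds for both values of $\eps$. The empty position, with $k=0$, is $h$-consistent, since $0$ is near only $u=0$.

Consider an $(h,\eps)$-consistent position and a form $L$ of height at most $h$. Put $z=L(\bx^\eps)$ and $z'=L(\bx^{1-\eps})$. The \emph{level} of $z$ is the largest $j\ge j_0$ with $|z|>hT_j$, if there is one. At all stages above the level, or at all stages if there is no level, $z$ is $h$-near $0$ and so $L(\bv_j)=0$. Thus $z'=z$ if $z$ has no level. If $z$ has level $j$, then (a), \eqref{eqScales}, and \eqref{eqPos} give
\begin{equation}\label{eqMove}
|z'-z|\le\sum_{i\le j}T_i/4\le T_j/2\le|z|/2 .
\end{equation}
In this case $|z|,|z'|\ge T_j/2>2iS_i$ for $i<j$, so neither $z$ nor $z'$ is near anything at a stage below $j$.

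\medskip\noindent
\emph{Step 1: an $(h+1,\eps)$-consistent position is $h$-consistent.}
Suppose that $z'$ is $h$-near $u$ at stage $j$. By the preceding paragraph, applied with $h+1$, the level of $z$ is at most $j$ if it exists. So $|z-z'|\le T_j$, and $z$ is $(h+1)$-near $u$. The required conclusion follows.

\medskip\noindent
\emph{Step 2: extension.}
Take a $(2h^2,\eps)$-consistent position with $k<j_0$ variables. We claim that there is a map $y\mapsto y'$ of $\Z$ into itself with two properties. For each $y$, the position extends to an $(h,\eps)$-consistent one with $x^\eps_{k+1}=y$ and $x_{k+1}^{1-\eps}=y'$. Moreover, each integer has at most $4^{(2h+1)^{k+1}}$ preimages.

Let $E_j(y)$ be the set of pairs $(L,u)$ such that $L$ is a form in $k+1$ variables, of height at most $h$ and with nonzero last coefficient, and $L(\bx^\eps,y)$ is $h$-near $u$ at stage $j$. If $E_j(y)$ is empty, append $(x_{k+1},0)$ to the play at stage $j$. Otherwise append the first element $(L_*,u_*)$ of $E_j(y)$ in some fixed ordering of all pairs.

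Let $(L,u)\in E_j(y)$, and let $c,c_*$ be the last coefficients of $L,L_*$. The form $c_*L-cL_*$ involves only the first $k$ variables and has height at most $2h^2$. Its value at $\bx^\eps$ is $2h^2$-near $c_*u-cu_*$. This vector thus lies in the old domain of $\phi_j$, and
\[
(c_*L-cL_*)(\bv_j)=\phi_j(c_*u-cu_*).
\]
For the extended play, $L_*(\bv_j)=\phi_j(u_*)$ by \eqref{eqPlay}. Hence $u$ lies in the new domain, and $L(\bv_j)=\phi_j(u)$. Forms with zero last coefficient are covered by the hypothesis. For large $j$ we have $(x_{k+1},0)\in E_j(y)$, so the new entry of $\bv_j$ vanishes. Thus \eqref{eqPos} defines $y'$, and the extended position is $(h,\eps)$-consistent.

The sets $E_j(y)$, $j\ge j_0$, determine $y'-y$. It therefore suffices to count the possibilities for these sets when $y'$ is given. Fix one of the at most $(2h+1)^{k+1}$ forms $L$, so that $z'=L(\bx^{1-\eps},y')$ is known. By \eqref{eqMove}, $z=L(\bx^\eps,y)$ satisfies $\frac23|z'|\le|z|\le2|z'|$. This leaves at most two possibilities for its level, counting the absence of a level as one. The level determines what $z$ is near at every other stage. At the level $j$ itself, either $z$ is near nothing, or it is near a $u$ with $\|u\|\le h$ and $|z'-\kappa_j(u,0)|\le(h+1)T_j$. By (b) there is at most one such $u$. Each form thus contributes at most four possibilities.

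\medskip\noindent
\emph{Step 3: the expressions in \textup{(E1)}.}
Take an $h$-consistent position and a form $L$ of height at most $h$, and put $z^\eps=L(\bx^\eps)$. By \eqref{eqMove}, $z^0$ and $z^1$ have the same sign, and their moduli agree within a factor $2$. The stages below $j_0$ contribute a bounded amount to $\log\lambda_\eps$. To see that $\lambda_0(z^0)$ and $\lambda_1(z^1)$ agree within a factor depending only on $j_0$, it therefore suffices to prove
\begin{equation}\label{eqAtom}
\Big|\sum_{j\ge j_0}g_j^0(z^0)-\sum_{j\ge j_0}g_j^1(z^1)\Big|\le2 .
\end{equation}

We may assume that $g_j^\eps(z^\eps)\ne0$ for some $\eps$ and some $j\ge j_0$. After replacing $L$ by $-L$ if necessary, $z^\eps=\kappa_j(u,v)+r$, where $(u,v)\in P_i^\eps$, $\|v\|<aB$, and $|r|<a\rho$. So $z^\eps$ is $2$-near $u$ at stage $j$, and $2$-near $0$ at all later stages. Hence $\phi_j(u)=L(\bv_j)$ is an integer vector of norm at most $B$. By \eqref{eqPos} and \eqref{eqScales},
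\[
z^{1-\eps}=\kappa_j(u,v')+r',\qquad v'=v+(1-2\eps)\phi_j(u),\qquad|r'-r|\le\rho .
\]
Since $\phi_j(u)\in b_u+V_u$, we have $(u,v')\in P_i^{1-\eps}$. Also $(u,v',r')\in Q$, and the other stages vanish at $z^0$ and $z^1$. Now \eqref{eqAtom} follows from \eqref{eqBump}.

\medskip\noindent
\emph{Step 4: induction.}
We show that for each elementary $\Phi$ in $k$ variables there is $h\ge\max\{k,2\}$ with the following property. For every $j_0\ge h$ there is $C$ such that
\begin{equation}\label{eqCompare}
\Phi(\lambda_\eps;\bx^\eps)\le C\,\Phi(\lambda_{1-\eps};\bx^{1-\eps}),\qquad\eps=0,1,
\end{equation}
in every $h$-consistent position.

Step 3 handles (E1). For (E2), take the largest $h$ among the arguments and iterate the definition of a moderate function. For (E3), suppose that $h$ works for an expression $\Psi$ in $k+1$ variables. Take a $2(h+1)^2$-consistent position with $k$ variables, and either value of $\eps$. By Steps 1 and 2, there is a map $y\mapsto y'$, of multiplicity bounded in terms of $h$ and $k$, such that $\Psi(\lambda_\eps;\bx^\eps,y)$ and $\Psi(\lambda_{1-\eps};\bx^{1-\eps},y')$ agree within a fixed factor. Since this holds for both $\eps$, we get \eqref{eqCompare} for the sum, supremum, and infimum of $\Psi$.

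Applying \eqref{eqCompare} to the empty position proves Claim (iii) and the theorem. \qed

\section{Reproducing kernel Hilbert algebras from Markov semigroups}\label{secMarkov}

Consider families $\lambda_\tau=e^{-\tau\eta}\in L^1(\hat G)$, $\tau>0$, where $\eta\ge0$ is even and vanishes only at $0$. If every $\lambda_\tau$ is positive definite, these functions are the Fourier transforms of the transition densities of a self-adjoint, ergodic Markov semigroup. According to \cite[Theorem~11]{DG}, the spaces $\RKHS_{\lambda_\tau}$ can all be RKHAs only if the $\lambda_\tau$ are all subconvolutive. This is not the case.

\begin{theorem}\label{thmMarkov}
There is an even $\eta:\Z\to[0,\infty)$, vanishing only at $0$, such that for every $\tau>0$:
\begin{enumerate}[(i)]
\item $\lambda_\tau=e^{-\tau\eta}$ is summable and positive definite.
\item $\RKHS_{\lambda_\tau}$ is a unital, symmetric RKHA on $\mathbb T$.
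\item $\lambda_\tau$ is not subconvolutive.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{thmMarkov}}

Let $s_j=2^{4^j}$ and $n_j=2^{s_j^2}$ for $j\ge0$, so that $s_{j+1}=s_j^4$. For $j\ge1$, put $m_j=s_j^3n_{j-1}<n_j/4$, and define
\begin{gather*}
\zeta_j(x)=\min\{s_j,|x|/n_{j-1}\},\qquad \Lambda_j(x)=\max\{1-\dist(x,2n_j\Z)/m_j,\,0\},\\
\chi_j(x)=s_j^3\big(1-\Lambda_j(x)+\Lambda_j(x-n_j)\big),\qquad\eta=\sum_{j\ge1}(\zeta_j+\chi_j).
\end{gather*}
Each of $\zeta_j,\chi_j$ is even, nonnegative, bounded, and $n_{j-1}^{-1}$-Lipschitz, and vanishes at $0$. The series therefore converges, and $\eta(x)=o(|x|)$ by dominated convergence. Also $\eta(x)\ge\zeta_1(x)>0$ for $x\neq0$.

The \emph{defect} of a function $F$ at $(x,y)$ is $F(x)+F(y)-F(x+y)$. The defect of $\zeta_j$ is clearly nonnegative. So is that of $\chi_j$ when $\chi_j(x),\chi_j(y)\ge s_j^3$, because $\chi_j\le2s_j^3$. If instead $\chi_j(x)<s_j^3$, say, then $\chi_j(x)=\dist(x,2n_j\Z)/n_{j-1}$, and the defect is nonnegative by periodicity and the Lipschitz bound. In particular $K_{\lambda_\tau}\le1$.

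Let
\[
I_j=\{s_jn_{j-1}\le|x|<s_{j+1}n_j\},\qquad R_j=\{x:\dist(x,n_j\Z)<m_j\}.
\]
The $I_j$ partition $\{|x|\ge256\}$. We have $|I_j|\le2s_j^4n_j$, and every translate of $R_j=-R_j$ meets $I_j$ in at most $4s_j^4m_j$ points. Since $n_j=2^{s_j^2}$ and $m_j=s_j^32^{\sqrt{s_j}}$,
\begin{equation}\label{eqSeries}
\sum_js_j^4\big(m_je^{-\tau s_j}+n_je^{-\tau s_j^3}\big)<\infty\qquad\text{for every }\tau>0 .
\end{equation}

\subsection*{Claim (i)}

We have $\eta\ge s_j$ on $I_j$ and $\eta\ge s_j^3$ on $I_j\setminus R_j$. So $\lambda_\tau$ is summable by \eqref{eqSeries}.

By positivity of the Fej\'er kernel, $1-\zeta_j/s_j$ and $\Lambda_j$ are positive definite. So is $1-\chi_j/s_j^3$, whose Fourier coefficients on $\Z/2n_j\Z$ are $(1-(-1)^k)\hat\Lambda_j(k)\ge0$. Positive definiteness is preserved by positive multiples, exponentials, products, and pointwise limits. Hence $\lambda_\tau$ is positive definite.

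\subsection*{Claim (ii)}

Take $p=2$. By symmetry it suffices to bound $N$ for the restriction of $K_{\lambda_\tau}$ to $|x|\le|y|$. If $x\in I_j$ and $|x|\le|y|$, the defect of $\zeta_j$ is at least $s_j$, so $K_{\lambda_\tau}(x,y)\le e^{-\tau s_j}$. If moreover none of $x,y,x+y$ lies in $R_j$, the defect of $\chi_j$ is $s_j^3$, so $K_{\lambda_\tau}(x,y)\le e^{-\tau s_j^3}$.

Split the restricted kernel as $K'+K''$, where $K'$ is the part on which $x\in I_j$ and $x+y\in R_j$ for some $j$. By \eqref{eqSeries}, $\sup_y\sum_xK'(x,y)<\infty$.

In $\sum_xK''(x,z-x)$, the terms with $|x|<256$ contribute at most $511$. Among the $x\in I_j$, at most $8s_j^4m_j$ have $x\in R_j$ or $z-x\in R_j$, and all other terms are at most $e^{-\tau s_j^3}$. So this sum is bounded uniformly in $z$, again by \eqref{eqSeries}.

The two bounds in Lemma~\ref{lemN}(ii) now show that $\RKHS_{\lambda_\tau}$ is an algebra. Since $\eta$ is even and $\eta(x)=o(|x|)$, Theorem~\ref{thmMain} completes the claim.

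\subsection*{Claim (iii)}

Let $x+y=n_j$ with $m_j\le x\le n_j-m_j$. Then $\chi_j(x)=\chi_j(y)=s_j^3$ and $\chi_j(n_j)=2s_j^3$, so $\chi_j$ has zero defect. For $i>j$, both $\zeta_i$ and $\chi_i$ are linear on $[0,n_j]$, so they too have zero defect. The remaining defects total at most $2\sum_{i\le j}s_i+4\sum_{i<j}s_i^3\le Cs_j$, with $C$ independent of $j$. Therefore
\[
\frac{(\lambda_\tau*\lambda_\tau)(n_j)}{\lambda_\tau(n_j)}\ge\frac{n_j}2e^{-C\tau s_j}=2^{s_j^2-1}e^{-C\tau s_j},
\]
which is unbounded in $j$. \qed

\appendix

\section{Proof of Lemma~\ref{lemN}}\label{secApp}

\subsection*{Claim (i)} This follows from \eqref{eqN} and the inequality $(s+t)^{1/q}\le s^{1/q}+t^{1/q}$.

\subsection*{Claim (ii)} Apply H\"older's inequality on $\Gamma\times\Gamma$ to the factors $K^{1/q}f_3(\alpha+\beta)$ and $f_1(\alpha)f_2(\beta)$. For $p=2$, one may instead use the factors $K^{1/2}f_2(\beta)$ and $f_1(\alpha)f_3(\alpha+\beta)$.

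\subsection*{Claim (iii)} Product test functions give the lower bound. For the upper bound, fix the variables in $\Gamma$ and apply the inequality for $K'$ on $\Gamma'$. This replaces the test functions by their norms along the fibers. Then apply the inequality for $K$ to those norms.

\subsection*{Claim (iv)} The sum in \eqref{eqN} is at most $\sum_jN(K_j)^{1/q}\|f_11_{E_j}\|_p\|f_31_{E_j'}\|_q$. By H\"older's inequality this is at most $\sup_jN(K_j)^{1/q}$. The reverse bound follows from monotonicity.

\subsection*{Claim (v)} Put $f_1=\lambda^{-1/q}|\hat f|$ and $f_2=\lambda^{-1/q}|\hat g|$. Then
\[
\lambda(\gamma)^{-1/q}|\widehat{fg}(\gamma)|\le\sum_{\alpha+\beta=\gamma}K_\lambda(\alpha,\beta)^{1/q}f_1(\alpha)f_2(\beta),
\]
with equality if $\hat f,\hat g\ge0$. By duality and monotone convergence, the norm of multiplication is $N(K_\lambda)^{1/q}$, finite or not. If $\mathcal A_\lambda^p$ is closed under multiplication, then multiplication is separately continuous by the closed graph theorem and the continuous embedding into $C(G)$. It is then bounded by the uniform boundedness principle. \qed

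\end{document}
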